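\documentclass[twocolumn,notitlepage,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,bm,hyperref}
\allowdisplaybreaks[1]

\renewcommand\d{\partial}
\newcommand\grad{\bm{\nabla}}
\newcommand\+{\dagger}
\newcommand\<{\langle}
\renewcommand\>{\rangle}
\newcommand\eps{\varepsilon}
\renewcommand\k{{\bm{k}}}
\newcommand\n{{\bm{n}}}
\newcommand\p{{\bm{p}}}
\newcommand\q{{\bm{q}}}
\renewcommand\r{{\bm{r}}}
\renewcommand\u{{\bm{u}}}
\renewcommand\v{{\bm{v}}}
\newcommand\Q{{\bm{Q}}}
\newcommand\s{{\bm{\sigma}}}
\newcommand\ep{\eps_\p}
\newcommand\eq{\eps_\q}
\newcommand\Coll{\mathcal{C}}
\renewcommand\L{\mathcal{L}}
\newcommand\N{\mathcal{N}}
\renewcommand\O{\mathcal{O}}
\renewcommand\Pr{\mathrm{Pr}}
\DeclareMathOperator\Tr{Tr}
\let\Im\relax\DeclareMathOperator\Im{Im}
\let\Re\relax\DeclareMathOperator\Re{Re}

\begin{document}

\title{Leading correction to the Boltzmann transport coefficients\\
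of resonating fermions in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The Kubo formulas for the shear viscosity and the thermal conductivity of two-component fermions with a zero-range interaction are known to reduce to the linearized Boltzmann equation at lowest order in the fugacity $z$.
We carry this reduction to the next order in two dimensions.
The leading correction is of order $z\ln z$, and its coefficient is determined by two-body scattering for an arbitrary scattering length.
It arises from recollisions among three particles.
We show that distinct collision histories of three recoiling particles cannot interfere at long times, in contrast to scattering by fixed impurities, and that the spin entanglement created in a collision adds three spin channels to the recollision.
A single ring equation then yields both the new logarithm of the fugacity and the known hydrodynamic logarithm of the frequency.
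When the scattering amplitude varies slowly with energy, all coefficients are obtained in closed form.
The new logarithm in the shear viscosity is then four times as large as for classical spins, and the Prandtl number is raised by an amount independent of the frequency.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Ultracold Fermi gases near a Feshbach resonance allow transport in a strongly interacting fluid to be compared with a theory that has no adjustable parameters~\cite{Bloch:2008}.
In two dimensions, the damping of collective modes and of sound has been measured as a function of the interaction strength~\cite{Vogt:2012,Bohlen:2020}.
In three dimensions, experiments now resolve the first density corrections to the shear viscosity and the thermal conductivity~\cite{Li:2024}.

At high temperature, the fugacity $z$ is a small parameter for any scattering length.
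The transport coefficients in this limit were first computed from the Boltzmann equation (see Refs.~\cite{Bruun:2012,Schafer:2012} for two dimensions) and later from the quantum virial expansion with an approximate resummation~\cite{Enss:2011,Nishida:2019,Hofmann:2020}.
Fujii and Nishida~\cite{Fujii:2021} summed the pinch singularities of the Kubo formula and obtained the linearized Boltzmann equation at lowest order, with a remainder written as $O(z)$ in both two and three dimensions.
Their method was subsequently applied to the bulk viscosity~\cite{Fujii:2023}.
Beyond the lowest order, medium effects have been included in binary collisions~\cite{Enss:2012,Bluhm:2014}, and hydrodynamic fluctuations have been shown to add a logarithm of the frequency to the two-dimensional shear viscosity~\cite{Chafin:2013}.
These calculations leave out correlated collisions on scales shorter than the mean free path.

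For classical gases in two dimensions, such ring collisions make the first density correction logarithmic~\cite{Dorfman:1965,Kawasaki:1965,Sengers:1966,Dorfman:2021}.
Their quantum counterpart has been studied mainly for a particle moving among fixed scatterers~\cite{Resibois:1971,Kirkpatrick:1983}, where the classical answer is not a reliable guide.
For point scatterers in two dimensions, Evers, Belitz, and Park found that the logarithms of the density cancel once the crossed diagrams are included~\cite{Evers:1997}.
Resonating fermions are point scatterers as well, and they also carry spin and exchange statistics.
To our knowledge, neither the existence nor the size of such a logarithm has been established for them.

Here we settle both questions by extending the result of Ref.~\cite{Fujii:2021} to the next order in two dimensions.
In Sec.~\ref{sec:microscopics}, we classify the long-time contributions to the Kubo formula.
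In Sec.~\ref{sec:ring}, we sum those that produce logarithms, adapting the classical ring resummation to fermions with spin, and arrive at the main result in Eqs.~(\ref{eq:J}) and (\ref{eq:main}).
The coefficients and the Prandtl number are evaluated in Sec.~\ref{sec:transport}, and Sec.~\ref{sec:summary} contains a summary.
The kinematic statements behind the classification are proved in Appendix~\ref{app:kinematics}, and the integrals are worked out in Appendix~\ref{app:integrals}.

We use units with $\hbar=k_B=1$ and write $\int_\p\equiv\int\!d\p/(2\pi)^2$, $\ep=\p^2/(2m)$, and $\lambda_T=\sqrt{2\pi\beta/m}$.
The limit $z=e^{\beta\mu}\to0$ is always taken at fixed $\lambda_T/a$, where $a$ is the scattering length.

\section{Microscopics}\label{sec:microscopics}
\subsection{Hamiltonian}
The system is described by
\begin{align}
\hat{H} = \int\!d\r\left[\sum_\sigma\hat\psi_\sigma^\+\left(-\frac{\nabla^2}{2m}\right)\hat\psi_\sigma
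+ g\,\hat\psi_\uparrow^\+\hat\psi_\downarrow^\+\hat\psi_\downarrow\hat\psi_\uparrow\right].
\end{align}
After $g$ is renormalized, two particles of opposite spin with relative speed $v=|\p-\q|/m$ scatter with the $T$ matrix
\begin{align}
D(v) = -\frac{4\pi}{m}\,\frac1{\ln[(mva/2)^2]-i\pi}.
\end{align}
The transition rate is
\begin{align}
W(\p,\q|\p',\q') &= |D|^2(2\pi)^3\delta(\ep+\eq-\eps_{\p'}-\eps_{\q'}) \notag\\
&\quad \times \delta(\p+\q-\p'-\q'),
\end{align}
and its integral over the final momenta is
\begin{align}\label{eq:w}
w(v) &\equiv \int_{\p',\q'}W = \frac{m}{2}|D|^2 = -2\Im D \notag\\
&= \frac{8\pi^2/m}{\ln^2[(mva/2)^2]+\pi^2}.
\end{align}

\subsection{Kubo formula}
For a system of area $\mathcal{A}$, we write the Kubo formula at frequency $\omega$ as
\begin{align}
\sigma_\O(\omega) &= \Re\int_0^\infty\!dt\,e^{i\omega t}C(t), \\
C(t) &= \frac1{\mathcal{A}}\int_0^\beta\!d\tau\,\<\hat\O(-i\tau)\hat\O(t)\>.
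\end{align}
It gives the shear viscosity $\eta$ when $\hat\O$ is the shear stress and $\kappa/\beta$, with $\kappa$ the thermal conductivity, when $\hat\O$ is the heat flux.
At lowest order in $z$, these are the one-body operators $\sum_{\sigma,\p}\gamma(\p)\hat\psi_{\sigma\p}^\+\hat\psi_{\sigma\p}$ with
\begin{align}
\gamma_\eta = \frac{p_xp_y}{m}, \qquad
\gamma_\kappa = \left(\ep-\frac2\beta\right)\frac{p_x}{m}.
\end{align}

To state the known lowest-order result, let $M_\p=e^{-\beta\ep}$ and $\<\chi,\varphi\>=\int_\p M_\p\chi(\p)\varphi(\p)$, and define
\begin{align}
\Psi_\varphi(\p,\q) &= \int_{\p',\q'}W\,[\varphi(\p')+\varphi(\q')-\varphi(\p)-\varphi(\q)], \label{eq:Psi}\\
\L\varphi(\p) &= -\int_\q M_\q\Psi_\varphi(\p,\q). \label{eq:L}
\end{align}
The linearized collision operator $\L$ is symmetric and nonnegative.
Reference~\cite{Fujii:2021} showed that the lowest-order transport coefficient is
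\begin{align}\label{eq:leading}
\sigma_0 = 2\beta\<\gamma,\varphi\>, \qquad \L\varphi = \gamma.
\end{align}
We denote the corresponding values by $\eta_0$ and $\kappa_0$.

\subsection{Long-time power counting}\label{sec:counting}
The pinch singularities behind Eq.~(\ref{eq:leading}) come from free flights that last for a mean free time $\sim\beta/z$.
Their corrections are most easily classified in real time.

The term of order $z^n$ in $C(t)$ is a connected combination of traces over at most $n$ particles.
Each trace contains a forward evolution $e^{-i\hat{H}t}$ and a backward evolution $e^{i\hat{H}t}$.
We expand both in the multiple-scattering series, which consists of $T$ matrices joined by free propagators $\propto t^{-1}e^{imr^2/(2t)}$.
Vertices within a distance $\sim\lambda_T$ and a time $\sim\beta$ of one another are grouped into one event.

When the events are far apart, the integral over their locations is governed by its stationary points.
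Stationarity with respect to the position and time of an event expresses momentum and energy conservation~\cite{Coleman:1965,Rubin:1966}.
Each evolution therefore describes a history of classical point particles, which may scatter through any angle when they meet.
Because the thermal weight and $\gamma$ are smooth functions of the momenta, the two histories must share their positions and momenta at times $0$ and $t$, up to a permutation of the particles.

The first correction involves three particles, for which Appendix~\ref{app:kinematics} proves two facts.
\begin{itemize}
\item[(i)] A history contains at most three meetings.
If all three particles meet at one point, there is no other meeting.
\item[(ii)] Two histories with the same initial and final world lines have the same world lines at all times.
\end{itemize}
Fact (ii) excludes the analog of coherent backscattering.
A fixed impurity keeps no record of when it was hit, so that a path can interfere with its time reverse, whereas a recoiling particle does keep such a record.

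Every long line of the forward history is thus paired with the same line of the backward history.
The retarded and advanced propagators of such a line combine into
\begin{align}\label{eq:pinch}
& \int\!\frac{dE}{2\pi}\,G_+\!\left(E+\tfrac\Omega2,\p+\tfrac\k2\right)G_-\!\left(E-\tfrac\Omega2,\p-\tfrac\k2\right) \notag\\
&= \frac1{0^+-i\Omega+i\k\cdot\p/m},
\end{align}
which is the Fourier transform of the classical propagator $\theta(t)\delta(\r-\p t/m)$.
For four or more particles, we likewise retain the paired lines.
This is the standard pinch counting~\cite{Jeon:1995,Hidaka:2011}, on which Eq.~(\ref{eq:leading}) also rests.

Consider now a connected graph with $V$ binary events joined by $I$ paired lines, all of duration $\sim t$.
It involves $n=2V-I$ particles and has $\ell=I-V+1$ loops.
The relative locations of the events give a factor $t^{3(V-1)}$, and each line gives $t^{-2}$, so that the graph scales as $z^nt^{n-2-\ell}$.
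Relative to a single collision, its weight per unit $\ln t$ is
\begin{align}\label{eq:counting}
(zt/\beta)^{n-2}(\beta/t)^\ell.
\end{align}
The graphs with $\ell=0$ are all comparable at $t\sim\beta/z$ and build up Eq.~(\ref{eq:leading}).
The graphs with $\ell=1$ have the weight $z\,(zt/\beta)^{n-3}$.
For $n=3$, this is independent of $t$ and gives $z\ln(1/z)$ when summed over $\beta\ll t\ll\beta/z$.
Those with $n>3$ become important at $t\sim\beta/z$ and must be summed.
By fact (i), $\ell\geq2$ requires $n\geq4$, so that such graphs are $O(z^2)$ up to logarithms.

Three other sources of corrections remain.

\textit{Local corrections.}
These are triple events, Pauli blocking, interactions in the thermal weight, and the two-body part of the heat flux.
Each adds a particle without adding a long time integration and is of relative order $z$.
In particular, fact (i) shows that a triple event cannot be part of a three-particle loop.
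Bound pairs have a density $O(z^2)$ and a mean free time $\sim\beta/z$, and thus also contribute at $O(z)$.

\textit{Corrections to the stationary phase.}
In the three-particle loop, they supply inverse powers of $t$ and make the time integral converge.
In a graph without loops, translational invariance sets $\k=\bm0$ on every line.
Integrating the product in Eq.~(\ref{eq:pinch}) against smooth amplitudes then gives the pole in $\Omega$ plus terms that are finite at $\Omega=0$, and no logarithm appears.

\textit{Slow pairs.}
The amplitudes are not smooth at threshold, and the stationary-phase method fails for a pair with relative momentum $\lesssim\sqrt{m/t}$.
Such a pair occupies an area $\sim t/m$ in position space and $\sim m/t$ in momentum space, so that a particle has $O(z)$ such partners for every $t$.
Their interaction carries at least one factor of $mD\sim1/\ln(t/ma^2)$.
The sum over $\ln t$ is therefore at most of order $z\ln\ln(1/z)$.

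All three are $o(z\ln z)$.
The leading correction to Eq.~(\ref{eq:leading}) is hence contained in the paired graphs with one loop.

\section{Beyond the Boltzmann equation}\label{sec:ring}
From now on we set $m=\beta=1$, so that $\lambda_T^2=2\pi$.
These constants are restored in Sec.~\ref{sec:transport} where needed.

\subsection{Collision vertex}
The paired lines transport a Wigner distribution, which is a matrix in spin space.
Since $D$ is independent of the scattering angle, the direct amplitude minus the exchange amplitude is $2DP$, where
\begin{align}
P = \frac{1-\s_1\cdot\s_2}{4}
\end{align}
projects onto the spin singlet.
A binary event has this amplitude in both evolutions, in the forward one only, or in the backward one only.
In the last two cases, the pairing of the lines forces the scattering to be forward.
The sum of the three terms acts on a two-particle distribution $F$ as
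\begin{align}\label{eq:vertex}
\Coll F(\p,\q) &= \delta(\r_1-\r_2)\biggl\{2\int_{\p',\q'}W\,PF(\p',\q')P \notag\\
&\quad - 2i\left[DPF(\p,\q)-D^*F(\p,\q)P\right]\biggr\}.
\end{align}
The first term includes a factor of $1/2$ for identical final particles.
By Eq.~(\ref{eq:w}), the second line equals $-w\{P,F\}-2i\Re D\,[P,F]$.
Equation~(\ref{eq:vertex}) is the Waldmann-Snider collision operator with exchange~\cite{Waldmann:1957,Snider:1960,Lhuillier:1982}, specialized to our interaction.

We need its action on two kinds of small deviations from equilibrium.
For a one-particle distribution $F_1=zM_\p[1+\xi(\p)]$ proportional to the unit matrix, we find at first order in $\xi$ that
\begin{align}\label{eq:source}
\Coll F_1F_1 = \delta(\r_1-\r_2)\,z^2M_\p M_\q\Psi_\xi(\p,\q)\,2P.
\end{align}
Since $\Tr_2(2P)=1$, tracing over the second particle gives $\d_t\xi=-z\L\xi$, in agreement with Ref.~\cite{Fujii:2021}.

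For a spin deviation $F_1=zM_\p[1+\xi(\p)\sigma^i]$, we use
\begin{align}
P\sigma_1^iP = 0, \qquad
\{P,\sigma_1^i\} = -\{P,\sigma_2^i\} = \frac{\sigma_1^i-\sigma_2^i}{2}.
\end{align}
The commutators of $P$ with $\sigma_1^i$ and $\sigma_2^i$ vanish under $\Tr_2$.
Therefore $\d_t\xi=-z\L_s\xi$, where
\begin{align}\label{eq:Ls}
\L_s\xi(\p) = \int_\q M_\q\,w(|\p-\q|)\,[\xi(\p)-\xi(\q)].
\end{align}
We call these the charge and spin channels and write $\L_c\equiv\L$.

\subsection{Ring equation}
Write the two-particle distribution as $F_1F_1+g_2$.
In a graph with one loop, a first collision creates the correlation $g_2$ through Eq.~(\ref{eq:source}).
Each of its two lines then evolves by collisions with uncorrelated particles, and a last collision between the two lines closes the loop.
Other placements of the loop vanish, because $\Coll$ annihilates the equilibrium distribution and conserves probability.
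As $D$ is the full $T$ matrix, the same pair does not scatter twice in succession.

The source in Eq.~(\ref{eq:source}) is a singlet, so that we decompose
\begin{align}
g_2 = \frac{z^2}{2}M_\p M_\q\,(h_c-\s_1\cdot\s_2\,h_s).
\end{align}
With $\r=\r_1-\r_2$, both components obey
\begin{align}\label{eq:pair}
(\d_t+\mathcal{K}_\alpha)\,h_\alpha &= \delta(\r)\Psi_\xi(\p,\q) \qquad (\alpha=c,s), \\
\mathcal{K}_\alpha &\equiv (\p-\q)\cdot\grad+z\L_\alpha^{(1)}+z\L_\alpha^{(2)}, \notag
\end{align}
where the superscript labels the line on which the operator acts.

To close the loop, we multiply $\Coll g_2$ by a test function $\chi(\p)$, average over the first spin, and sum over everything else.
After symmetrizing in the two particles, Eq.~(\ref{eq:vertex}) gives $\frac14\int_{\p,\q}\Psi_\chi\Tr(2Pg_2)$ at $\r=\bm0$.
Because $\Tr(\s_1\cdot\s_2)^2=12$, the spin trace is
\begin{align}
\Tr(2Pg_2) = z^2M_\p M_\q\,(h_c+3h_s).
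\end{align}
Eliminating $h_\alpha$ with Eq.~(\ref{eq:pair}), we obtain
\begin{align}\label{eq:kinetic}
\d_t\xi(t) = -z\L\xi(t)+z\int_0^t\!dt'\,R(t')\xi(t-t'),
\end{align}
where the ring kernel is
\begin{align}\label{eq:kernel}
\<\chi,R(t)\xi\> &= \frac14\int_{\p,\q}M_\p M_\q\Psi_\chi \notag\\
&\quad \times \left[\left(e^{-t\mathcal{K}_c}+3e^{-t\mathcal{K}_s}\right)\delta(\r)\Psi_\xi\right]_{\r=\bm0}.
\end{align}
It applies for $t\gg1$, since shorter loops count as triple events.
The factor of $3$ reflects the entanglement of the singlet, in which all three spin components are anticorrelated.
If $\uparrow$ and $\downarrow$ were classical labels, it would be replaced by $1$.

The correlation function is $C(t)=2z\<\gamma,\xi(t)\>$ with $\xi(0)=\gamma$.
Solving Eq.~(\ref{eq:kinetic}) to first order in $R$ gives
\begin{align}\label{eq:first-order}
\sigma_\O(\omega) &= 2\Re\biggl[\<\gamma,\varphi_\omega\>
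+ \int_1^\infty\!dt\,e^{i\omega t}\<\varphi_\omega,R(t)\varphi_\omega\>\biggr],
\end{align}
where $\varphi_\omega=(\L-i\omega/z)^{-1}\gamma$ and the brackets are bilinear.
For $\omega\ll z$, the function $\varphi_\omega$ reduces to the solution $\varphi$ of Eq.~(\ref{eq:leading}).
Rescaling $\r$ and $t$ by $1/z$ in Eq.~(\ref{eq:kernel}) shows that
\begin{align}\label{eq:scaling}
\<\varphi,R(t)\varphi\> = \frac{z}{t}\,\Phi(zt)
\end{align}
with a function $\Phi$ independent of $z$.
The logarithms are fixed by its limits at small and large arguments.

\subsection{Short times}
We split $\L_\alpha=\Gamma_\p-K_\alpha$, where $\Gamma_\p=\int_\q M_\q w(|\p-\q|)$ is the collision frequency.
By Eqs.~(\ref{eq:L}) and (\ref{eq:Ls}), the integral operators are $K_c=2G-K$ and $K_s=K$, with the kernels
\begin{align}
K(\p,\p') &= M_{\p'}w(u), \\
G(\p,\p') &= \int_{\q,\q'}M_\q W(\p,\q|\p',\q') \notag\\
&= \frac1{\pi u}\int_{-\infty}^\infty\!dy\,M_{\p'+y\n_\perp}w\bigl(\sqrt{u^2+y^2}\bigr).
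\end{align}
Here $u=|\p-\p'|$, and $\n_\perp$ is a unit vector perpendicular to $\p-\p'$.
The last line follows from $|D|^2=2w$ and from the energy conservation law, which takes the form $(\p-\p')\cdot(\p'-\q)=0$.
The combination entering Eq.~(\ref{eq:kernel}) is
\begin{align}\label{eq:sum}
K_c+3K_s = 2(G+K).
\end{align}
The spin channels thus reverse the sign of the term $K$ and double its size.%
\footnote{This term describes three collisions of the pairs $12$, $23$, and $31$, the second being a forward scattering.
It can be checked directly from $\Tr(P_{12}P_{23}P_{31})=-1/4$, which is $-2$ times the value $1/8$ for independent projectors.}

We now expand Eq.~(\ref{eq:kernel}) in powers of $z\L_\alpha$.
The terms without $K_\alpha$ vanish, since they contain $\delta((\p-\q)t)$ and $\Psi_\varphi(\p,\p)=0$.
In the term with one $K_\alpha$, a line changes its momentum from $\p_3$ to $\p_2$ at a time $t'$, while the other keeps the momentum $\p_1$.
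Let $\v=\p_1-\p_2$ and $\v'=\p_1-\p_3$, and let $\theta$ be the angle between them.
The condition that the two lines meet again gives
\begin{align}\label{eq:return}
\int_0^t\!dt'\,\delta\bigl(\v(t-t')+\v't'\bigr) = \frac{\delta(\theta-\pi)}{vv't},
\end{align}
so that the relative velocity must be reversed.%
\footnote{For a particle among fixed hard disks of radius $b$ and density $n$, Eq.~(\ref{eq:return}) gives a relative increase of the relaxation rate by $n\sigma_\mathrm{tr}\sigma(\pi)\ln(1/nb^2)$.
With the transport cross section $\sigma_\mathrm{tr}=8b/3$ and the backward cross section $\sigma(\pi)=b/2$, this reproduces the known coefficient $(4/3)nb^2$~\cite{vanLeeuwen:1967}.}

The two lines contribute equally.
Their factor of $2$ and that in Eq.~(\ref{eq:sum}) cancel the prefactor $1/4$, and we find $\Phi(0)=J[\varphi]$ with
\begin{align}
J[\varphi] &= \int_{\p_1,\p_2,\p_3}M_{\p_1}M_{\p_2}\,(G+K)(\p_2,\p_3) \notag\\
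&\quad \times \frac{\delta(\theta-\pi)}{vv'}\,\Psi_\varphi(\p_1,\p_2)\Psi_\varphi(\p_1,\p_3).
\end{align}
The delta function places the three momenta on a straight line, whose direction we denote by $\n=(\cos\vartheta,\sin\vartheta)$.
With $u=v+v'$, the result is
\begin{align}\label{eq:J}
J[\varphi] &= \frac1{(2\pi)^4}\int_\p\int_0^{2\pi}\!d\vartheta\int_0^\infty\!dv\,dv'\int_{-\infty}^\infty\!dy \notag\\
&\quad \times M_\p M_{\p-v\n}M_{\p+v'\n+y\n_\perp} \notag\\
&\quad \times w\bigl(\sqrt{u^2+y^2}\bigr)\left[\delta(y)+\frac1{\pi u}\right] \notag\\
&\quad \times \Psi_\varphi(\p,\p-v\n)\,\Psi_\varphi(\p,\p+v'\n).
\end{align}
This integral converges, because $w$ is bounded and $1/u$ is integrable at $v=v'=0$.

A term with $j$ collision operators is proportional to $z^jt^{j-2}$, and its coefficient is finite as well.
Indeed, the delta function can be used to integrate over a common shift of all momenta along one line, which leaves the integrable factors $1/|\p-\p'|$ unchanged.
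Hence $\Phi(x)=J[\varphi]+O(x)$.

\subsection{Long times}
For $zt\gg1$, only the hydrodynamic modes of the two lines survive in Eq.~(\ref{eq:kernel}), with opposite wave vectors $\pm\k$.
The calculation now parallels the classical one~\cite{Dorfman:1970,Ernst:1970,Pomeau:1975}.
Let $\overline{X}=2\pi\int_\p M_\p X$ denote the Maxwellian average.
The normalized shear, heat, and sound modes of the charge channel are
\begin{align}
e_\perp = \p\cdot\hat\k_\perp, \quad
e_h = \frac{\ep-2}{\sqrt2}, \quad
e_\pm = \frac{\ep}2\pm\frac{\p\cdot\hat\k}{\sqrt2}.
\end{align}
Their decay rates are $\nu k^2$, $D_Tk^2$, and $(\nu+D_T)k^2/2\pm i\sqrt2\,k$, respectively.
Here $\nu=\eta_0/\N$, $D_T=\kappa_0/(2\N)$, and $\N=2z/\lambda_T^2$ is the number density.

For two collision invariants $e$ and $e'$, the product $[e(\p)+e(\q)][e'(\p)+e'(\q)]$ is conserved in a collision and is therefore orthogonal to $\Psi_\varphi$.
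It follows that
\begin{align}
\int_{\p,\q}M_\p M_\q\Psi_\varphi\,e(\p)e'(\q) = \<ee',\L\varphi\> = \<ee',\gamma\>.
\end{align}
The only invariant in the spin channel is a constant, for which this overlap vanishes.
We are left with
\begin{align}
\<\varphi,R(t)\varphi\> \simeq \frac14\int_\k\sum_{e,e'}\bigl(\overline{ee'\gamma}\bigr)^2
\exp[-(\Omega_e+\Omega'_{e'})t],
\end{align}
where $\Omega_e$ and $\Omega'_{e'}$ are the decay rates on the first and second lines.

A term in $1/t$ arises only if the oscillating parts of the two rates cancel.
Averaged over $\hat\k$, the squared overlap with $\gamma_\eta$ is $1/2$ for $(e_\perp,e_\perp)$ and $1/8$ for each of $(e_\pm,e_\pm)$.
For $\gamma_\kappa$, it is $1$ for each of $(e_\perp,e_h)$, $(e_h,e_\perp)$, and $(e_\pm,e_\pm)$.
Using $\int_\k e^{-ck^2t}=1/(4\pi ct)$, we obtain
\begin{subequations}\label{eq:tail}
\begin{align}
z\Phi_\eta(\infty) &= \frac1{64\pi}\left(\frac1\nu+\frac1{\nu+D_T}\right), \\
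z\Phi_\kappa(\infty) &= \frac1{4\pi(\nu+D_T)}.
\end{align}
\end{subequations}
These are the known mode-coupling amplitudes~\cite{Pomeau:1975}, which checks the normalization of Eq.~(\ref{eq:kernel}).
The first agrees with Ref.~\cite{Chafin:2013} when the thermal part of the sound damping is dropped, as was done there.

\subsection{Next-to-leading order}
We substitute Eq.~(\ref{eq:scaling}) into Eq.~(\ref{eq:first-order}) and split the time integral at $t=1/z$.
The range $1<t<1/z$ gives $\Phi(0)\ln(1/z)$, and the range $t>1/z$ gives $\Phi(\infty)\ln(z/\omega)$, both up to bounded terms.
Therefore,
\begin{align}\label{eq:main}
\sigma_\O(\omega) &= \sigma_0+2z\left[J[\varphi]\ln\frac1z+\Phi(\infty)\ln\frac{z}{\omega}\right] \notag\\
&\quad + o(z\ln z).
\end{align}
This is our main result.
It holds for any scattering length as $z\to0$ with $\omega=z^\alpha$ and fixed $\alpha\geq3/2$.
For $1<\alpha<3/2$, one only has to replace $\sigma_0$ by the Boltzmann line shape $2\Re\<\gamma,\varphi_\omega\>$.

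Both coefficients are determined by $w$ and by the solution $\varphi$ of the Boltzmann equation.
The second logarithm is the one accessible to fluctuating hydrodynamics, whose cutoff is the inverse mean free path.
The first comes from all scales between $\lambda_T$ and the mean free path.
The remainder of Eq.~(\ref{eq:leading}) in two dimensions is thus neither $O(z)$ in general nor uniform in $\omega$.

The same loop appears in the virial expansion at fixed frequency.
For $z\ll\omega$, we have $\varphi_\omega\simeq iz\gamma/\omega$, and the time integral in Eq.~(\ref{eq:first-order}) is cut off at $t\sim1/\omega$.
The term of order $z^3$ in the spectral function therefore behaves at small $\omega$ as
\begin{align}\label{eq:virial}
\sigma_\O(\omega)\big|_{z^3} \simeq -\frac{2z^3J[\gamma]}{\omega^2}\ln\frac1\omega.
\end{align}
This statement involves only three particles and does not rely on the counting adopted for larger clusters.
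It extends the low-frequency behavior $2z^2\<\gamma,\L\gamma\>/\omega^2$, obtained for the viscosity in Refs.~\cite{Nishida:2019,Hofmann:2020}, by one order in $z$.

\section{Transport coefficients}\label{sec:transport}
Let $\tilde\eta=\lambda_T^2\eta_0$, and let $\Pr_0=2\eta_0/(m\kappa_0)$ be the lowest-order Prandtl number.
Equation~(\ref{eq:main}) can be written as
\begin{subequations}\label{eq:ratios}
\begin{align}
\frac{\eta}{\eta_0} &\simeq 1+\frac{z}{\tilde\eta^2}\left[A_\eta\ln\frac1z+B_\eta\ln\frac{z}{\beta\omega}\right], \\
\frac{\kappa}{\kappa_0} &\simeq 1+\frac{z}{\tilde\eta^2}\left[A_\kappa\ln\frac1z+B_\kappa\ln\frac{z}{\beta\omega}\right],
\end{align}
\end{subequations}
where $A_\O=2\tilde\eta^2J[\varphi]/\sigma_0$.
Since $\nu=\tilde\eta/(2z)$ and $D_T=\nu/\Pr_0$, Eqs.~(\ref{eq:tail}) give
\begin{align}\label{eq:B}
B_\eta = \frac{1+2\Pr_0}{8(1+\Pr_0)}, \qquad
B_\kappa = \frac{\Pr_0^2}{1+\Pr_0}.
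\end{align}

For $\varphi=\gamma$, the integral in Eq.~(\ref{eq:J}) reduces to three dimensions.
As shown in Appendix~\ref{app:integrals},
\begin{align}\label{eq:Jgamma}
J[\gamma] &= \frac1{1536\pi^4}\int_0^\infty\!dv\,dv'\int_{-\infty}^\infty\!dy\,
e^{-(v^2+vv'+v'^2+y^2)/3} \notag\\
&\quad \times v^2v'^2\,w(v)\,w(v')\,w\bigl(\sqrt{u^2+y^2}\bigr) \notag\\
&\quad \times \left[\delta(y)+\frac1{\pi u}\right]U,
\end{align}
with
\begin{align}\label{eq:U}
U_\eta = 1, \qquad
U_\kappa = \frac23-\frac{2u^2+vv'-4y^2}{36}.
\end{align}
The integrand for the shear viscosity is positive.
The logarithm in Eq.~(\ref{eq:virial}) is therefore present for every scattering length, without the cancellation found for fixed point scatterers~\cite{Evers:1997}.

In the relaxation-time approximation, one takes $\varphi=\sigma_0\gamma/(2\<\gamma,\gamma\>)$ and has $\Pr_0=1/2$~\cite{Fujii:2021}.
With $\<\gamma_\eta,\gamma_\eta\>=1/(2\pi)$ and $\<\gamma_\kappa,\gamma_\kappa\>=1/\pi$, both coefficients become
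\begin{align}\label{eq:RTA}
A_\O = \pi\tilde\eta^3J[\gamma],
\end{align}
so that $A_\eta>0$ for all $a$ in this approximation.

Equation~(\ref{eq:RTA}) is exact when $w$ is constant over the thermal range of speeds.
According to Eq.~(\ref{eq:w}), this is the case for $|\ln(\lambda_T/a)|\to\infty$, with corrections of relative order $1/|\ln(\lambda_T/a)|$.
Then $\gamma_\eta$ and $\gamma_\kappa$ are eigenfunctions of $\L$ with the eigenvalues $w/(4\pi)$ and $w/(8\pi)$, and $\tilde\eta=8\pi/w$.
The remaining integrals are elementary (see Appendix~\ref{app:integrals}), and we find
\begin{subequations}\label{eq:closed}
\begin{align}
A_\eta &= \frac{2\pi}{\sqrt3}+\frac{27}{8}\ln3-\frac{13}{2} \approx 0.8354, \\
A_\kappa &= \frac{\sqrt3\,\pi}{2}+\frac{225}{64}\ln3-\frac{105}{16} \approx 0.0205,
\end{align}
\end{subequations}
together with $B_\eta=B_\kappa=1/6$.

For the shear viscosity, the new coefficient is five times the hydrodynamic one.
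Most of it is due to the entanglement of the spins.
With classical spin labels, Eq.~(\ref{eq:sum}) would read $K_c+K_s=2G$ and the term $\delta(y)$ would be absent.
The coefficients would then be $A_\eta\approx0.2078$ and $A_\kappa\approx0.0498$.
The two transverse spin channels thus multiply $A_\eta$ by $4.02$ and reduce $A_\kappa$ by more than half.

The heat capacity per particle is $2+O(z)$ and contains no logarithm, so that the correction to the Prandtl number follows from the ratio of Eqs.~(\ref{eq:ratios}).
Its frequency dependence is governed by
\begin{align}
B_\eta-B_\kappa = \frac{(1-2\Pr_0)(1+4\Pr_0)}{8(1+\Pr_0)},
\end{align}
which vanishes at $\Pr_0=1/2$.
The numerical solution of Ref.~\cite{Fujii:2021} gives $0.4985\leq\Pr_0\leq0.5000$, so that this difference stays below $10^{-3}$ for all scattering lengths.
For constant $w$, the frequency drops out entirely and
\begin{align}\label{eq:prandtl}
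\frac{\Pr}{\Pr_0} \simeq 1+\left(\frac\pi{2\sqrt3}-\frac{9}{64}\ln3+\frac1{16}\right)
\frac{z}{\tilde\eta^2}\ln\frac1z,
\end{align}
where the number in parentheses is $0.8149$.
Unlike $\eta$ and $\kappa$ separately, the Prandtl number has a static limit at this order.

The closed forms also provide an estimate at strong coupling, because $|d\ln w/d\ln v^2|\leq1/\pi$ for all $v$ and $a$.
For example, the maximal value $w=8/m$ gives $\lambda_T^2\eta_0=\pi$ and $\lambda_T^2m\kappa_0=4\pi$, within $4\%$ of the minima $3.257$ and $13.03$ found in Ref.~\cite{Fujii:2021}.
Near these minima, we estimate that the new logarithm raises both $\eta$ and $\Pr$ by a fraction of about $0.08\,z\ln(1/z)$.
At $z=0.01$, this is already comparable to the largest deviation of $\Pr_0$ from $1/2$.
A comparison with experiment at such fugacities will also require the nonlogarithmic terms, which we have not computed.

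\section{Summary}\label{sec:summary}
We have extended the microscopic evaluation of the shear viscosity and the thermal conductivity of two-dimensional resonating fermions beyond the Boltzmann equation.
The first correction is of order $z\ln z$ [Eq.~(\ref{eq:main})], and its coefficient is an explicit integral over the two-body collision rate and the Boltzmann solution [Eq.~(\ref{eq:J})].
It is not canceled by interference, because the history of three recoiling particles is fixed by its initial and final world lines.
It nevertheless differs from its classical counterpart through the entanglement of the colliding spins.
The same mechanism makes the third virial term of the viscosity spectral function logarithmic for every scattering length [Eq.~(\ref{eq:virial})].
For a slowly varying amplitude, we obtained the corrections to both transport coefficients and to the Prandtl number in closed form [Eqs.~(\ref{eq:closed}) and (\ref{eq:prandtl})].

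As at the lowest order, the derivation is a resummation based on power counting, and it does not address the convergence of the expansion.
The constant accompanying the logarithms requires the three-body scattering amplitude.
At exponentially small frequencies, higher powers of $z\ln(z/\beta\omega)$ must be summed as well~\cite{Forster:1977}.
In three dimensions, the three-particle loop decays as $z/t^2$ and produces no logarithm at first order.
By analogy with classical gases~\cite{Dorfman:2021}, a term $z^2\ln z$ is expected there from loops of four collisions, to which the channel decomposition of Eq.~(\ref{eq:kernel}) should also apply.

\appendix
\section{Kinematics of three particles}\label{app:kinematics}
A history consists of the piecewise straight world lines of three particles of equal mass, regarded as unlabeled.
A meeting is a point in spacetime through which at least two of them pass, whether or not they are deflected.
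Momentum and kinetic energy are conserved at every meeting.
We assume that no two particles move together, since bound and slow pairs were treated in Sec.~\ref{sec:counting}.

The bound of three collisions in fact (i) is known~\cite{Rubin:1966}, and we include a short proof.
For a prescribed sequence of collisions, the uniqueness of the history with given asymptotes was proved in Ref.~\cite{Fejoz:2017}.
Fact (ii) also compares different sequences and allows permutations of the particles.

\subsection{Number of meetings}
If all three particles meet, they move along distinct rays both before and after that time, and no other meeting occurs.

Otherwise, choose a frame in which the first meeting is at the origin of spacetime and the pair leaves it with velocities $\pm\u$.
A second meeting must involve the third particle, of velocity $\v_3$, and may be taken to occur at $(t_2,\u t_2)$.
A third meeting must involve the particle of velocity $-\u$ and occurs at $(t_3,-\u t_3)$ with $t_3>t_2$.
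The particle that travels from the second meeting to the third therefore has the velocity
\begin{align}
\v = -c\,\u, \qquad c = \frac{t_3+t_2}{t_3-t_2} > 1.
\end{align}

The conservation laws at the second meeting imply $(\v-\u)\cdot(\v-\v_3)=0$, and hence $\u\cdot\v_3=\u\cdot\v$.
The other particle leaving this meeting has the velocity $\u+\v_3-\v$, whose component along $\u$ is $|\u|$.
Its coordinate along $\u$ is thus positive and increasing.

The two velocities after the third meeting lie on the circle whose diameter joins $-\u$ and $-c\u$.
The coordinates of these two particles along $\u$ are thus negative and decreasing.
They separate from each other and cannot reach the remaining particle, which proves fact (i).

\subsection{Uniqueness of the history}
Let $H$ and $H'$ be histories that agree near the initial and final times.
For a spacetime point $X$ and a velocity $\v$, count the lines leaving $X$ with this velocity minus those arriving with it.
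Let $\Delta_X(\v)$ be this number for $H$ minus the same number for $H'$.
We call $X$ a corner if $\Delta_X$ is not identically zero.
If there is no corner, the two histories coincide.

The conservation of particle number, momentum, and energy gives
\begin{align}
\sum_\v\Delta_X(\v)\,(1,\v,\v^2) = 0.
\end{align}
Three distinct points on a paraboloid are never collinear, so that any three of the vectors $(1,\v,\v^2)$ are linearly independent.
At a corner, $\Delta_X(\v)$ is therefore nonzero for at least four velocities.

Follow the straight line through $X$ with one of these velocities.
The difference between the numbers of particles moving along it in $H$ and in $H'$ vanishes at the initial and final times and jumps at $X$.
It must jump again, at another corner.
The four lines lead to four distinct points, so that there are at least five corners.

On the other hand, every corner is a meeting in $H$ or in $H'$.
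The earliest corner is a meeting in both, because the histories agree before it, and the same is true of the latest.
By fact (i), each history has at most one further meeting.
There are thus at most four corners.
This contradiction proves fact (ii).

\section{Ring integrals}\label{app:integrals}
For a pair with total momentum $\Q$ and relative velocity $\pm v\n$, the integral in Eq.~(\ref{eq:Psi}) is an average over the final direction.
It gives
\begin{subequations}\label{eq:Psigamma}
\begin{align}
\Psi_{\gamma_\eta} &= -\frac{w(v)v^2}{2}\,n_xn_y, \\
\Psi_{\gamma_\kappa} &= -\frac{w(v)v^2}{8}\left[(\Q\cdot\n)n_x-(\Q\cdot\n_\perp)n_{\perp x}\right].
\end{align}
\end{subequations}
For constant $w$, substituting these into Eq.~(\ref{eq:L}) yields the eigenvalues quoted in Sec.~\ref{sec:transport}.

The two pairs in Eq.~(\ref{eq:J}) have the total momenta $\Q=2\p-v\n$ and $\Q'=2\p+v'\n$.
We integrate over $\vartheta$ at fixed components of $\p$ along $\n$ and $\n_\perp$.
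The product of the two factors $\Psi_\gamma$ then gives
\begin{align}
\frac\pi{16}\,w(v)w(v')v^2v'^2 \times
\begin{cases}
1 & \text{for } \eta, \\
\Q\cdot\Q'/4 & \text{for } \kappa.
\end{cases}
\end{align}
The three Maxwellians form a Gaussian in $\p$ with the center $[(v-v')\n-y\n_\perp]/3$ and the variance $1/3$ per component.
Its integral is
\begin{align}
\frac1{6\pi}\,e^{-(v^2+vv'+v'^2+y^2)/3},
\end{align}
and the mean value of $\Q\cdot\Q'$ is
\begin{align}
\frac83-\frac{(v+2v')(2v+v')-4y^2}{9}.
\end{align}
Since $(v+2v')(2v+v')=2u^2+vv'$, these give Eqs.~(\ref{eq:Jgamma}) and (\ref{eq:U}).

For constant $w$, write $J[\gamma]=w^3(I_K+I_G)/(1536\pi^4)$, where $I_K$ and $I_G$ come from $\delta(y)$ and $1/(\pi u)$, respectively.
Equation~(\ref{eq:RTA}) with $\tilde\eta=8\pi/w$ then reads
\begin{align}\label{eq:AI}
A_\O = \frac{I_K+I_G}{3}.
\end{align}
We change the variables to
\begin{align}
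v = \sqrt2\rho\cos\!\left(\phi+\frac\pi3\right), \quad
v' = \sqrt2\rho\cos\!\left(\phi-\frac\pi3\right),
\end{align}
with $|\phi|<\pi/6$, and set $Y=4\cos^2\!\phi-3$.
Then $dv\,dv'=\sqrt3\rho\,d\rho\,d\phi$, $u=\sqrt2\rho\cos\phi$, $vv'=\rho^2Y/2$, and $v^2+vv'+v'^2=3\rho^2/2$, while
\begin{align}
4U_\kappa = \frac83+\frac{4y^2}9-\frac{\rho^2(Y+2)}6.
\end{align}
The integrals over $\rho$ and $y$ are Gaussian moments and lead to
\begin{align}
I_K &= 2\sqrt3\int\!d\phi\,Y^2\,U\big|_{\rho^2\to6,\;y\to0}, \\
I_G &= \frac98\int\!d\phi\,\frac{Y^2}{\cos\phi}\,U\big|_{\rho^2\to5,\;y^2\to3/2}.
\end{align}
The required angular integrals are
\begin{align}
\int\!d\phi\,Y^2 &= \pi-\frac{3\sqrt3}2, \\
\int\!d\phi\,Y^3 &= \frac{9\sqrt3}2-\frac{7\pi}3, \\
\int\!d\phi\,\frac{Y^2}{\cos\phi} &= 9\ln3-\frac{28}3, \\
\int\!d\phi\,Y^2\cos\phi &= \frac8{15}.
\end{align}

For the shear viscosity, we thus obtain
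\begin{align}
I_K = 2\sqrt3\,\pi-9, \qquad
I_G = \frac{81}8\ln3-\frac{21}2.
\end{align}
For the thermal conductivity, $4U_\kappa$ becomes $2/3-Y$ in $I_K$ and $25/6-(10/3)\cos^2\!\phi$ in $I_G$, so that
\begin{align}
I_K = \frac{6\sqrt3\,\pi-33}4, \qquad
I_G = \frac{675}{64}\ln3-\frac{183}{16}.
\end{align}
Equation~(\ref{eq:AI}) now gives Eqs.~(\ref{eq:closed}).
The values for classical spin labels are $I_G/3$.

\end{document}
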